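# Kleene Diagram Algebra Is Complete for Lattices and Undecidable with One Letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piedeleu and Zanasi axiomatised finite-state automata by a finite theory of string diagrams, KDA, with the help of auxiliary generators. They asked whether the whole theory is decidable. We show that it is not: over a single letter, provable equality with $a^*$ is already undecidable. Two structural results lead to this answer. KDA is complete for a class of lattice models, and its diagrams define exactly the conjunctive languages. Without letters the theory is NP-complete. This follows from a theorem of independent interest: solvability of equations with coefficients in finitely presented lattices, including free lattices, is NP-complete.

## 1. Introduction

Equivalence of regular expressions is decidable, but it has no finite equational basis [Red64]. A finite basis can be recovered by enlarging the language. Pratt did so by adding residuals [Pra90], and the resulting theory turned out to be undecidable [Kuz21].

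Piedeleu and Zanasi [PZ23] took another route. They treat automata as string diagrams and add four *white* generators, adjoint to the *black* ones from which automata are built. Their finite theory, Kleene Diagram Algebra (KDA), proves all language equivalences between automata. They leave open what happens on the whole language, and in particular whether KDA also pays for finiteness with undecidability.

In this paper we determine the semantics, the expressive power and the decision problem of the whole theory.

First, KDA is complete for bounded lattices in which each letter denotes a suitable relation. The same holds for every extension of KDA, relative to the lattices that satisfy it.

Secondly, we prove a Kleene theorem for the whole language. The words that a diagram provably accepts form a conjunctive language [Okh01], and every conjunctive language arises in this way. The generators added to reason about regular languages thus take the calculus beyond the context-free ones.

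Finally, we settle the decision problem for every alphabet. We also treat the extension by the Frobenius law suggested in [PZ23].

| | no letters | one letter | two or more letters |
|---|---|---|---|
| KDA | NP-complete | undecidable | undecidable |
| KDA + Frobenius | decidable | decidable | undecidable |

The first row is our main result. The second follows from our completeness theorem and known results in symbolic dynamics.

The top left entry is a statement of pure lattice theory. The word problem for free lattices was solved by Whitman [Whi41]. Nation and Paolini proved that their universal theory *without coefficients* is decidable and that their first-order theory is not [NP25]. We decide equations *with coefficients*, the lattice counterpart of the problem Makanin solved for free semigroups [Mak77]. We do so uniformly in all finitely presented lattices and with optimal complexity. We know of no earlier decision procedure, even for free lattices.

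Section 7 discusses related work and the origin of the techniques.

## 2. Syntax and semantics

**Syntax.** Fix a finite alphabet $\Sigma$. Diagrams are the morphisms of the free symmetric monoidal category on two objects $\blacktriangleright,\blacktriangleleft$, with a cup, a cap and the generators below. We write $n$ for $\blacktriangleright^n$, $;$ for composition and $\oplus$ for the monoidal product.

| | generator | type | meaning in a bounded lattice |
|---|---|---|---|
| black | $\mathsf{copy}$ | $1\to2$ | $x\le y_1$ and $x\le y_2$ |
| black | $\mathsf{del}$ | $1\to0$ | always true |
| black | $\mathsf{merge}$ | $2\to1$ | $x_1\le y$ and $x_2\le y$ |
| black | $\mathsf{new}$ | $0\to1$ | always true |
| white | $\mathsf{and}$ | $2\to1$ | $x_1\wedge x_2\le y$ |
| white | $\mathsf{top}$ | $0\to1$ | $y=1$ |
| white | $\mathsf{or}$ | $1\to2$ | $x\le y_1\vee y_2$ |
| white | $\mathsf{bot}$ | $1\to0$ | $x=0$ |
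| letter | $a\in\Sigma$ | $1\to1$ | $x\prec_a y$ |

**Semantics.** A relation between tuples of a preorder is *monotone* if it remains true when inputs decrease and outputs increase.

**Definition 2.1.** A *structure* is a nonempty preorder with a monotone relation, of the appropriate type, for each white generator and each letter.

In a structure, black generators are read as in the table, and a wire, straight or bent, says that its source is below its target. Composition is relational composition and $\oplus$ is the product. Each diagram $c$ then denotes a monotone relation $[\![c]\!]$.

**Definition 2.2.** A *model* is a bounded lattice $L$, with the white generators read as in the table, and a monotone relation $\prec_a$ for each letter, such that:

- **(M1)** $\prec_a$ is a sublattice of $L\times L$ containing $(0,0)$ and $(1,1)$.
- **(M2)** If $x_1\wedge x_2\prec_a y$, there are $y_1,y_2$ with $x_i\prec_a y_i$ and $y_1\wedge y_2\le y$. If $x\prec_a y_1\vee y_2$, there are $x_1,x_2$ with $x_i\prec_a y_i$ and $x\le x_1\vee x_2$.
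- **(M3)** $1\prec_a y$ implies $y=1$, and $x\prec_a0$ implies $x=0$.

For a word $w$, let $\langle w\rangle$ be the composite of its letters and $\prec_w$ its denotation, so that $\prec_\epsilon$ is $\le$. Each $\prec_w$ is monotone and satisfies (M1) and (M3). The feedback diagram $a^*$ of [PZ23] denotes
$$[\![a^*]\!]=\{(x,y)\mid \exists z.\ x\le z,\ z\prec_a z,\ z\le y\}.$$

**Example 2.3.** A bounded lattice with automorphisms $\varphi_a$ is a model, with $x\prec_a y$ iff $\varphi_a(x)\le y$. One instance is the powerset of the free group $F$ on $\Sigma$, with right multiplication. Another is the lattice of subspaces of a vector space, with invertible linear maps. We call the latter a *subspace model*.

## 3. Inequational theory

We recall the axioms of KDA by blocks [PZ23, Figure 1]. An equation abbreviates two inequalities.

- **A.** Wires can be straightened, and closed loops erased.
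- **B.** Feedback-free black diagrams present the category of finite sets and relations: two are equal when they connect the same pairs of ports. In particular $\mathsf{copy};\mathsf{merge}=\mathrm{id}_1$ and $\mathsf{new};\mathsf{del}=\mathrm{id}_0$. Moreover, feeding one output of $\mathsf{merge};\mathsf{copy}$ back into one input gives $\mathrm{id}_1$ (B12).
- **C.** The white generators form a commutative monoid and a cocommutative comonoid.
- **D.** $\mathsf{and}$ and $\mathsf{top}$ commute with $\mathsf{copy}$, and $\mathsf{and};\mathsf{del}=\mathsf{del}\oplus\mathsf{del}$. Dually, $\mathsf{or}$ and $\mathsf{bot}$ commute with $\mathsf{merge}$, and $\mathsf{new};\mathsf{or}=\mathsf{new}\oplus\mathsf{new}$.
- **E.** Besides lax distributivity laws valid in all lattices, each letter commutes with the eight black and white generators (E6–E13).
- **F.** Writing $c\dashv d$ for $\mathrm{id}\le c;d$ and $d;c\le\mathrm{id}$,
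$$\mathsf{and}\dashv\mathsf{copy}\dashv\mathsf{merge}\dashv\mathsf{or},\qquad \mathsf{top}\dashv\mathsf{del}\dashv\mathsf{new}\dashv\mathsf{bot}.$$

Between diagrams, $\le$ and $=$ denote derivability. Bending wires preserves and reflects both derivability and semantic inclusion. We therefore assume that all diagrams and axioms have types $m\to n$.

**Proposition 3.1.** *A structure satisfies KDA iff it becomes a model when equivalent elements are identified.*

*Proof.* Suppose the axioms hold. Given $x_1,x_2$, the inequality $\mathrm{id}_2\le\mathsf{and};\mathsf{copy}$ provides $z\le x_1,x_2$ with $\mathsf{and}(x_1,x_2;z)$. By $\mathsf{copy};\mathsf{and}\le\mathrm{id}_1$, any $y$ with $\mathsf{and}(x_1,x_2;y)$ lies above all common lower bounds of $x_1,x_2$. Hence $z$ is their meet, and $\mathsf{and}(x_1,x_2;y)$ holds iff $z\le y$. In the same way, the other three white adjunctions give joins, $1$ and $0$, with the intended relations.

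The letter-free axioms hold in every bounded lattice. For the letters, (E6), (E7), (E10) and (E11) amount to (M1). This implies one half of each of (E8), (E12), (E9) and (E13). The other halves are (M2) and (M3). ∎

We can now state the three main results.

**Theorem 3.2 (Soundness and completeness).** *Let $T$ be any set of inequalities between diagrams. Then $c\le d$ is derivable in $\mathrm{KDA}+T$ iff $[\![c]\!]\subseteq[\![d]\!]$ in every model of $T$.*

For $c:1\to1$, put
$$\mathrm{Lang}(c)=\{w\in\Sigma^*\mid c\le\langle w\rangle\}.$$
If $c$ is the diagram of an automaton, this is the language it accepts.

**Theorem 3.3 (Kleene theorem).** *The languages $\mathrm{Lang}(c)$ are exactly the conjunctive languages over $\Sigma$.*

**Theorem 3.4 (Decision problem).**

1. *If $a\in\Sigma$, deciding whether $c=a^*$ in KDA is $\Sigma^0_1$-complete. The problem stays undecidable in every extension of KDA that is sound for subspace models.*
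2. *If $\Sigma=\varnothing$, both equality and inequality in KDA are NP-complete.*

**Remark 3.5.** The interpretation in [PZ23], where $K\prec_aK'$ means $Ka\subseteq K'$ for languages, fails one half of (E9), because $\Sigma^*a\ne\Sigma^*$. This is harmless for automata, since one can use subsets of $F$ instead. We take the axioms as printed. Theorems 3.2 and 3.4 hold, with the same proofs, if any of (E8), (E9), (E12), (E13) is deleted together with its clause in (M2) or (M3).

## 4. Systems of constraints and completeness

We show that diagrams and systems of constraints are interchangeable inside KDA. We then obtain a model by saturating a system under the axioms.

A *system* $\Phi$ is a finite set of variables with a finite list of *atoms* $c(\mathbf u;\mathbf v)$. Here $c:p\to q$ is a diagram and $\mathbf u,\mathbf v$ are tuples of $p$ and $q$ variables. A *solution* in a structure is an assignment that makes all atoms true. We use the same name for a variable and its value.

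A system is *basic* if each $c$ is $\mathrm{id}_1$, a white generator or a letter. We write $u\le v$ for $\mathrm{id}_1(u;v)$. Over models, basic systems express all inequalities between lattice terms, by naming subterms. For example, $z=u\wedge v$ is expressed by $\mathsf{and}(u,v;z)$, $z\le u$ and $z\le v$.

### 4.1. From systems to string diagrams

Given tuples $\mathbf x,\mathbf y$ of variables of $\Phi$, define the diagram $[\Phi]_{\mathbf x}^{\mathbf y}$ as follows.

- Each variable is a *node*, which merges all its incoming wires and then copies the result to all its outgoing wires. The nullary merge is $\mathsf{new}$ and the nullary copy is $\mathsf{del}$.
- Each atom $c(\mathbf u;\mathbf v)$ is a box $c$, fed by the nodes $\mathbf u$ and feeding the nodes $\mathbf v$.
- The left ports feed the nodes $\mathbf x$, and the nodes $\mathbf y$ feed the right ports.

Cups and caps provide the feedback. The diagram relates $\mathbf l$ to $\mathbf r$ iff some solution of $\Phi$ has $\mathbf l\le\mathbf x$ and $\mathbf y\le\mathbf r$. We omit the interface when it is fixed.

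**Lemma 4.1.** *Let $\Phi,\Psi$ be basic. Suppose a map $h$ from the variables of $\Psi$ to those of $\Phi$ sends atoms to atoms and the interface to the interface. Then $[\Phi]\le[\Psi]$.*

*Proof.* Let $g$ be $\mathrm{id}_1$, a white generator or a letter. For every $r\ge0$,
$$g\ \le\ \mathsf{copy}^{(r)};g^{\oplus r};\mathsf{merge}^{(r)},\tag{1}$$
where the outer factors make $r$ copies of the inputs and merge $r$ copies of the outputs.

For $r\ge1$ this is an equality, because $\mathsf{copy}^{(r)};\mathsf{merge}^{(r)}=\mathrm{id}$ and $g$ commutes with $\mathsf{copy}$ or with $\mathsf{merge}$. For $r=0$ we have
$$\mathsf{top}=\mathsf{new};\mathsf{del};\mathsf{top}\le\mathsf{new},\qquad \mathsf{bot}=\mathsf{bot};\mathsf{new};\mathsf{del}\le\mathsf{del}.$$
In the remaining cases, apply $\mathrm{id}_1\le\mathsf{del};\mathsf{new}$ to the input of $\mathsf{or}$, or to the output of the other boxes, and use block D or (E7).

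Assign each atom of $\Psi$ to an occurrence of its image in $\Phi$. Apply (1) to each box of $[\Phi]$, with $r$ the number of atoms assigned to it. The resulting diagram has the same boxes as $[\Psi]$.

In both diagrams, a feedback-free black diagram leads from the box outputs and left ports to the box inputs and right ports. In the first, two ports are connected when their variables have the same image under $h$. In $[\Psi]$, they are connected when their variables are equal. By block B we may draw one wire for each connected pair. Cutting the surplus wires with $\mathrm{id}_1\le\mathsf{del};\mathsf{new}$ gives $[\Psi]$. ∎

### 4.2. From string diagrams to systems

Modulo block A, a diagram is a graph in which each wire runs from a left port or generator output to a generator input or right port. An *unfolding* of $c(\mathbf u;\mathbf v)$ is a basic system $U$ obtained as follows.

- Label the boundary of $c$ by $\mathbf u,\mathbf v$, and each black generator by one fresh variable.
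- Label each port of each white generator or letter by a fresh variable, and add the corresponding atom.
- Replace each wire by a chain of one or more $\le$-atoms between its endpoints, through fresh variables.

In any structure, $c(\mathbf u;\mathbf v)$ holds iff the values of $\mathbf u,\mathbf v$ extend to a solution of $U$. Moreover,
$$[\Phi,\,c(\mathbf u;\mathbf v)]=[\Phi,\,U].\tag{2}$$
Indeed, the node of a black generator is that generator. Every other fresh node has one input and one output, so it is an identity.

A basic system $\Phi$ with at least one variable determines a structure $M(\Phi)$ on its variables. The preorder is generated by the $\le$-atoms. Each white generator or letter denotes the least monotone relation containing its atoms.

**Lemma 4.2.** *If $c(\mathbf u;\mathbf v)$ holds in $M(\Phi)$, then $[\Phi]\le[\Phi,\,c(\mathbf u;\mathbf v)]$.*

*Proof.* Let $\Phi^\circ$ be $\Phi$ with an atom $z\le z$ for each variable. By (B12), $[\Phi^\circ]=[\Phi]$.

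Take a solution in $M(\Phi)$ of the unfolding with one atom per wire, fixing $\mathbf u,\mathbf v$. For each white or letter atom, raise its inputs and lower its outputs so that it becomes an atom of $\Phi$. The inequalities along wires remain true, and each is witnessed by a nonempty chain of atoms of $\Phi^\circ$.

So for some unfolding $U$, the system $(\Phi,U)$ maps to $\Phi^\circ$, fixing the variables of $\Phi$. Lemma 4.1 and (2) give the claim. ∎

### 4.3. Completeness

*Proof of Theorem 3.2.* Soundness follows from Proposition 3.1. Conversely, suppose that $[\![c]\!]\subseteq[\![d]\!]$ in all models of $T$.

Take pairwise distinct interface variables $\mathbf x,\mathbf y$. Let $\Phi_0$ be an unfolding of $c(\mathbf x;\mathbf y)$, with one extra isolated variable. Then $[\Phi_0]=c$.

We build basic systems $\Phi_0\subseteq\Phi_1\subseteq\cdots$. At step $n$, choose an axiom $l\le r$ of $\mathrm{KDA}+T$ and tuples with $l(\mathbf u;\mathbf v)$ true in $M(\Phi_n)$, and add an unfolding of $r(\mathbf u;\mathbf v)$. There are countably many such tasks, so we can schedule them so that each is eventually performed. By Lemma 4.2 and (2),
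$$[\Phi_n]\le[\Phi_n,l(\mathbf u;\mathbf v)]\le[\Phi_n,r(\mathbf u;\mathbf v)]=[\Phi_{n+1}].$$

Let $M$ be the union of the structures $M(\Phi_n)$. An atom true in $M$ has a finite witness, so it is true in some $M(\Phi_n)$. Hence $M$ satisfies $\mathrm{KDA}+T$, and its quotient is a model by Proposition 3.1.

Since $c(\mathbf x;\mathbf y)$ holds in $M$, so does $d(\mathbf x;\mathbf y)$, and the latter holds in some $M(\Phi_n)$. If $U$ is an unfolding of it, Lemmas 4.2 and 4.1 give
$$c\le[\Phi_n]\le[\Phi_n,U]\le[U]=d.\qquad∎$$

## 5. Encoding conjunctive grammars

A *conjunctive grammar* has finitely many rules of the forms
$$A\to\epsilon,\qquad A\to a,\qquad A\to B\,\&\,C,\qquad A\to BC.$$
Its languages $L_A$ are the least ones satisfying, respectively,
$$\epsilon\in L_A,\qquad a\in L_A,\qquad L_B\cap L_C\subseteq L_A,\qquad L_BL_C\subseteq L_A.$$
The longer rules of [Okh01] reduce to these by adding nonterminals. The two subsections below prove the two halves of Theorem 3.3.

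### 5.1. From grammars to string diagrams

The syntax only allows a variable to be concatenated with a letter, whereas a grammar concatenates two unknown languages. To bridge the gap, we store the *operation* of prefixing by $L_B$ in a lattice element $k_B$ and apply it by a lattice polynomial.

Given a grammar $G$, take variables $g,e_1,e_2,e_3$, and $h_A,k_A$ for each nonterminal $A$. Put
$$p_B(z)=\big(((z\vee k_B)\wedge e_2)\vee e_3\big)\wedge e_1.$$
The system $\Phi_G$ contains $k\prec_ak$ for each letter $a$ and each $k$ among the $e_i$ and $k_A$. It also contains the following constraints.

| rule | constraints |
|---|---|
| $A\to\epsilon$ | $g\le h_A$ |
| $A\to a$ | $g\prec_ah_A$ |
| $A\to B\,\&\,C$ | $h_B\wedge h_C\le h_A$ |
| $A\to BC$ | $h_B\le p_B(g)$ and $p_B(h_C)\le h_A$ |

**Lemma 5.1.** *In every solution of $\Phi_G$ in a model, $w\in L_A$ implies $g\prec_wh_A$.*

*Proof.* Every coefficient $k$ of $p_B$ satisfies $k\prec_wk$. By (M1), $z\prec_wz'$ therefore implies $p_B(z)\prec_wp_B(z')$.

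We argue by induction on derivations in $G$. The first two kinds of rule are immediate, and the third follows from (M1). For $A\to BC$, with $v\in L_B$ and $w\in L_C$, we have
$$g\ \prec_v\ h_B\ \le\ p_B(g)\ \prec_w\ p_B(h_C)\ \le\ h_A.\qquad∎$$

**Lemma 5.2.** *$\Phi_G$ has a solution in a subspace model in which $g\prec_wh_A$ iff $w\in L_A$, and in which $h_A=0$ whenever $L_A=\varnothing$.*

*Proof.* Let $V$ be the rational vector space with basis $F\times\mathbb N$. For $Z\subseteq F$, let $V_Z$ be the span of $Z\times\mathbb N$. The letter $a$ acts on $V$ by $(\gamma,i)\mapsto(\gamma a,i)$.

If $L_B$ is empty, let $\lambda_B:V\to V$ be zero. Otherwise choose a surjection $i\mapsto(w_i,n_i)$ from $\mathbb N$ onto $L_B\times\mathbb N$, and define the linear map $\lambda_B$ by
$$\lambda_B(\gamma,i)=(w_i\gamma,n_i).$$
In both cases $\lambda_B$ commutes with the letters, and $\lambda_B(V_Z)=V_{L_BZ}$.

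Take the subspaces of $V\oplus V$, with letters acting on both components. Set
$$e_1=V\oplus0,\quad e_2=0\oplus V,\quad e_3=\{(v,v)\mid v\in V\},\quad k_B=\{(v,\lambda_Bv)\mid v\in V\}.$$
These subspaces are invariant under the letters. For any subspace $W\subseteq V$,
$$((W\oplus0)\vee k_B)\wedge e_2=0\oplus\lambda_BW,\qquad\text{so}\qquad p_B(W\oplus0)=\lambda_BW\oplus0.$$

Finally set $g=V_{\{\epsilon\}}\oplus0$ and $h_A=V_{L_A}\oplus0$. Then $h_B=p_B(g)$, and the other constraints in the table become the defining inclusions of the grammar. The word $w$ sends $g$ to $V_{\{w\}}\oplus0$, which lies in $h_A$ iff $w\in L_A$. ∎

By these two lemmas and Theorem 3.2, $\mathrm{Lang}\big([\Phi_G]_g^{h_A}\big)=L_A$.

**Example 5.3.** The language $\{a^{4^n}\mid n\ge0\}$ is conjunctive [Jeż08]. Hence there is a one-letter diagram $c$ such that KDA proves $c\le\langle a^m\rangle$ exactly when $m$ is a power of $4$.

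### 5.2. From string diagrams to grammars

**Proposition 5.4.** *For every $c:1\to1$, the language $\mathrm{Lang}(c)$ is conjunctive.*

*Proof.* By unfolding, express $c(x;y)$ over models by a system on a set $S$ of variables, with constraints of the forms
$$u\le v,\quad u\prec_av,\quad z=u\wedge v,\quad z=u\vee v,\quad z=0,\quad z=1.$$
Include $z\le u$ and $z\le v$ with each meet, and the dual constraints with each join.

Call a variable *null* if it equals $0$ in every solution in every model, and *full* if it always equals $1$. If some variable is both, solutions exist only in the trivial lattice, and $\mathrm{Lang}(c)=\Sigma^*$. Assume that none is.

Let $L(u,v)\subseteq\Sigma^*$, for $u,v\in S$, be the least languages such that:

1. $\epsilon\in L(u,u)$, and $L(u,v)L(v,z)\subseteq L(u,z)$;
2. $\epsilon\in L(u,v)$ for each constraint $u\le v$, and $a\in L(u,v)$ for each constraint $u\prec_av$;
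3. $L(u,s)\cap L(v,s)\subseteq L(z,s)$ for each constraint $z=u\vee v$;
4. $L(s,u)\cap L(s,v)\subseteq L(s,z)$ for each constraint $z=u\wedge v$;
5. $L(u,v)=\Sigma^*$ if $u$ is null or $v$ is full.

These languages are conjunctive. By induction, $w\in L(u,v)$ implies $u\prec_wv$ in every solution. So $L(x,y)\subseteq\mathrm{Lang}(c)$ by completeness. By (M3), we also obtain:

$(\ast)$ If $L(u,v)\neq\varnothing$, then $u$ is null when $v$ is null, and $v$ is full when $u$ is full.

For the converse inclusion, define a relation on $S\times F$ by
$$(u,\gamma)\le(v,\gamma')\iff u\text{ is null, or }v\text{ is full, or }\gamma\gamma'^{-1}\in L(u,v).$$
It is reflexive. For transitivity, suppose $(u,\gamma)\le(v,\gamma')\le(z,\gamma'')$, with $u$ not null and $z$ not full. By $(\ast)$, $v$ is neither null nor full, so rule 1 applies.

For a constraint $z=u\vee v$, the element $(z,\gamma)$ is a join of $(u,\gamma)$ and $(v,\gamma)$. It is an upper bound by rule 2. Let $(s,\gamma')$ be another, where we may assume that $s$ is not full. If $u$ and $v$ are both null, so is $z$. Otherwise $\gamma\gamma'^{-1}$ is a word of $\Sigma^*$. It lies in both $L(u,s)$ and $L(v,s)$, by rule 5 in the case of a null variable, and rule 3 applies. Meets are dual. The constraints $z=0$ and $z=1$ give least and greatest elements.

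Now take the Dedekind–MacNeille completion of the associated poset. It preserves existing joins and meets, and the automorphisms $(u,\gamma)\mapsto(u,\gamma a)$ extend to it. In this model $u\mapsto(u,\epsilon)$ is a solution, and $x\prec_wy$ iff $w\in L(x,y)$. Soundness gives $\mathrm{Lang}(c)\subseteq L(x,y)$. ∎

## 6. Undecidability and decidability

We prove Theorem 3.4(1) in Section 6.1 and Theorem 3.4(2) in Section 6.2. Section 6.3 treats the Frobenius law.

### 6.1. One letter

We use two published facts about trellis automata, a class of acceptors of nonempty words.

- Their languages include the linear context-free languages and are closed under intersection and complement, all effectively [Okh04].
- Let a trellis automaton over the digits $0,\dots,k-1$, with $k\ge2$, accept no word beginning with $0$. Then one can construct a conjunctive grammar for the set of $a^n$ such that the base-$k$ notation of $n$ is accepted [JO10].

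Turing machines below are deterministic and run on the empty input. They may accept, reject or diverge.

**Lemma 6.1.** *From a Turing machine $\mathcal M$ one can compute a conjunctive grammar over $\{a\}$, with nonterminals $X$ and $Y$, such that $L_X\ne\varnothing$ iff $\mathcal M$ accepts, and $L_Y\ne\{a\}^*$ iff $\mathcal M$ rejects.*

*Proof.* An instance $(u_i,v_i)_i$ of Post's correspondence problem is solvable iff the linear language
$$\{i_m\cdots i_1\,\#\,u_{i_1}\cdots u_{i_m}\mid m\ge1\}$$
meets its counterpart for the $v_i$. We can therefore compute trellis languages $K_+$ and $K_-$ that are nonempty iff $\mathcal M$ accepts and rejects, respectively. Rename their symbols as nonzero digits.

Apply the second fact to $K_+$ to obtain $X$. Apply it to the notations of positive integers outside $K_-$ to obtain $Y$, and add the empty word to $L_Y$ by means of a new nonterminal. ∎

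*Proof of Theorem 3.4(1).* Let $G$ be this grammar, form $\Phi_G$ over the alphabet $\{a\}$, and put
$$c_{\mathcal M}=\big[\,\Phi_G,\ \ h_X\prec_ah_X,\ \ h_X\le h_Y\,\big]_g^{h_Y}.$$
If $z\prec_az$, giving every variable the value $z$ solves this system. Thus $a^*\le c_{\mathcal M}$ by completeness.

*Suppose that $\mathcal M$ accepts.* Then $L_Y=\{a\}^*$, and $a^N\in L_X$ for some $N$. Consider any solution in any model. By Lemma 5.1, for each $n\le N$ there is a chain
$$g=z^n_0\prec_az^n_1\prec_a\cdots\prec_az^n_N$$
with $z^n_n\le h_Y$ if $n<N$, and $z^N_N\le h_X$. The entries after position $n$ are taken to be $1$.

Put $z_i=\bigwedge_{n\le N}z^n_i$. By (M1), $z_i\prec_az_{i+1}$ for $i<N$. Also $z_N\le h_X$, and every $z_i$ is below $h_Y$. Hence
$$z=z_0\vee\cdots\vee z_{N-1}\vee h_X$$
satisfies $g\le z$, $z\prec_az$ and $z\le h_Y$. By completeness $c_{\mathcal M}\le a^*$, and so $c_{\mathcal M}=a^*$.

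*Suppose that $\mathcal M$ rejects.* Then $L_X=\varnothing$, and $a^n\notin L_Y$ for some $n$. The solution of Lemma 5.2 has $h_X=0$, so it satisfies the two extra constraints. Any other letters may act as the identity. Thus $(g,h_Y)\in[\![c_{\mathcal M}]\!]$. But $(g,h_Y)\in[\![a^*]\!]$ would give $g\prec_{a^n}h_Y$, which is false. So $c_{\mathcal M}=a^*$ fails in a subspace model.

For every theory in the statement, the set $\{\mathcal M\mid c_{\mathcal M}=a^*\}$ therefore contains all accepting machines and no rejecting machine. These two classes are effectively inseparable. Hence the set is undecidable, and it is $\Sigma^0_1$-complete whenever it is recursively enumerable, as it is for KDA. ∎

### 6.2. No letters: equations in finitely presented lattices

**Theorem 6.2.** *Given a finite presentation of a bounded lattice $P$ and a finite system of equations with coefficients in $P$, deciding whether the system has a solution in $P$ is NP-complete. The problem remains NP-complete when $P$ is a fixed free lattice of finite rank at least $2$.*

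Coefficients are given as terms in the generators. A finitely generated lattice is covered by adding the relations that $0$ is the meet of the generators and $1$ their join.

We will approximate a solution from below by join-preserving maps and from above by meet-preserving maps, and make the two sequences meet after polynomially many steps.

Let $C\subseteq P$ consist of $0$, $1$, the generators, and the values of all subterms of the presentation. For $u\in P$ put
$$\beta(u)=\bigvee\{c\in C\mid c\le u\},\qquad\alpha(u)=\bigwedge\{c\in C\mid u\le c\}.$$
The next lemma is essentially due to Dean [Dea64]. We prove it using Day's doubling construction [Day70].

**Lemma 6.3.** *The following statements and their duals hold.*

1. *$\beta$ preserves binary joins.*
2. *If $e=e_1\wedge\cdots\wedge e_r\le y\vee z$, then $e\le y$, or $e\le z$, or some $e_i\le y\vee z$, or $e\le c\le y\vee z$ for some $c\in C$.*

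*Proof.* (1) The closure $J$ of $C$ under joins is a bounded lattice, with the joins of $P$ and with meets $\beta(u\wedge v)$. Each subterm of the presentation has the same value in $J$ as in $P$. So there is a homomorphism $\theta:P\to J$ fixing $C$.

Induction on terms gives $\theta(u)\le u$, hence $\theta(u)\le\beta(u)$. Conversely, $c\le u$ with $c\in C$ implies $c=\theta(c)\le\theta(u)$. Thus $\beta=\theta$.

(2) Suppose that all the alternatives fail, and let $I=[e,y\vee z]$. Replace $I$ by $I\times\{0<1\}$. Order the new set by comparing images in $P$ and, for two elements over $I$, also second coordinates. This is a lattice $P[I]$, and the projection to $P$ is a homomorphism [Day70].

Since $C\cap I=\varnothing$, the elements of $C$ have unique preimages. The defining relations therefore hold in $P[I]$, so the projection has a homomorphic section $\sigma$. None of $e_i,y,z$ lies in $I$. Hence $\sigma(e)=(e,1)$ and $\sigma(y\vee z)=(y\vee z,0)$, which contradicts the monotonicity of $\sigma$. ∎

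A *circuit* is a lattice term with shared subterms.

**Lemma 6.4 (Small solutions).** *Let $C\subseteq S\subseteq P$ with $|S|=n$. There is a map $\rho:S\to P$ that fixes $C$ and preserves every binary join or meet whose arguments and value lie in $S$. Its values are computed from $C$ by a circuit of size $O(n^4)$.*

*Proof.* **Step 1: a short sequence of relations.** Let $P_0=C$. Let $P_k$ be the closure of $P_{k-1}$ under joins for odd $k$, and under meets for even $k\ge2$. These sets exhaust $P$. For $s,t\in S$ define
$$s\,R_k\,t\iff s\le e\le t\ \text{ for some }e\in P_k.$$
The $R_k$ form an increasing sequence of monotone relations contained in $\le$, and some $R_K$ is the whole order of $S$.

By Lemma 6.3(2), the following hold whenever the elements named lie in $S$.

- **(J)** For even $k\ge2$: if $s\,R_k\,(y\vee z)$, then $s\,R_k\,y$, or $s\,R_k\,z$, or $s\,R_{k-1}\,(y\vee z)$.
- **(M)** For odd $k$: if $(y\wedge z)\,R_k\,t$, then $y\,R_k\,t$, or $z\,R_k\,t$, or $(y\wedge z)\,R_{k-1}\,t$.

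We now forget the sets $P_k$ and keep only the sequence $R_0,\dots,R_K$. If $R_k=R_{k+2}$, delete $R_{k+1}$ and $R_{k+2}$. This preserves the first and last relations and all the listed properties. As $S^2$ has $n^2$ elements, we may assume $K\le2n^2+1$.

**Step 2: two sequences of approximations.** On $S$, put $\rho_{-1}=\beta$ and $\rho_0=\alpha$. For $1\le k\le K+1$ define
$$\rho_k(t)=\rho_{k-2}(t)\vee\bigvee\{\rho_{k-1}(s)\mid s\,R_{k-1}\,t\}\qquad(k\text{ odd}),$$
$$\rho_k(s)=\rho_{k-2}(s)\wedge\bigwedge\{\rho_{k-1}(t)\mid s\,R_{k-1}\,t\}\qquad(k\text{ even}).$$
Each $\rho_k$ is order-preserving, because $R_{k-1}$ is a monotone relation. Since $R_{k-1}$ is contained in $\le$, induction gives
$$\beta=\rho_{-1}\le\rho_1\le\rho_3\le\cdots\le\rho_4\le\rho_2\le\rho_0=\alpha.\tag{3}$$
In particular, every $\rho_k$ fixes $C$. Moreover $\rho_1=\beta$, since $s\le c\le t$ with $c\in C$ implies $\alpha(s)\le c\le\beta(t)$.

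**Step 3: odd maps preserve joins, and even maps preserve meets.** For $\rho_1$ and $\rho_0$ this is Lemma 6.3(1). Let $k\ge3$ be odd, let $y,z,y\vee z\in S$, and put $b=\rho_k(y)\vee\rho_k(z)$. It suffices to show that $\rho_k(y\vee z)\le b$.

By induction and (3), $\rho_{k-2}(y\vee z)\le b$. Now let $s\,R_{k-1}\,(y\vee z)$ and apply (J).

- If $s\,R_{k-1}\,y$ or $s\,R_{k-1}\,z$, then $\rho_{k-1}(s)\le b$ by the definition of $\rho_k$.
- If $s\,R_{k-2}\,(y\vee z)$, then $\rho_{k-1}(s)\le\rho_{k-2}(y\vee z)\le b$ by the definition of $\rho_{k-1}$.

This proves the claim for $k$. The case of even $k\ge2$ is dual, using (M).

**Step 4: the sequences meet.** As $R_K$ is reflexive, the definitions and (3) give $\rho_{K+1}=\rho_K$. This map preserves both joins and meets, and we take it as $\rho$. Each of the $O(n^2)$ stages uses $O(n^2)$ operations. ∎

*Proof of Theorem 6.2.* Given a solution, let $S$ consist of $C$ and the values of all subterms of the system. Apply the map $\rho$ of Lemma 6.4 to the values of the unknowns. By induction, the new value of each subterm is the image under $\rho$ of its old value. So we obtain a solution given by a circuit of polynomial size.

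The algorithm guesses such a circuit and checks the equations. The uniform word problem for lattices is in polynomial time [Cos88]. It applies here because the gates can be named by new generators and relations, and $0,1$ can be treated as generators below and above all the others.

For hardness, encode a formula in conjunctive normal form. Use $x\wedge\bar x=0$ and $x\vee\bar x=1$ for each variable, and equate each clause to $1$. In any bounded lattice with a homomorphism onto $\{0,1\}$, this system is solvable iff the formula is satisfiable. Free lattices of rank at least $2$ have such a homomorphism. ∎

*Proof of Theorem 3.4(2).* Let $P$ be the bounded lattice presented by an unfolding of $c(\mathbf x;\mathbf y)$. Solutions of this unfolding in a lattice $L$ are homomorphisms $P\to L$, and homomorphisms preserve solutions. By Theorem 3.2, $c\le d$ iff an unfolding of $d(\mathbf x;\mathbf y)$ is solvable in $P$, with $\mathbf x,\mathbf y$ as coefficients. So inequality and equality are in NP.

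For hardness, let $d:0\to0$ be the diagram of the system above. Then $\mathrm{id}_0\le d$, equivalently $\mathrm{id}_0=d$, iff the formula is satisfiable. ∎

### 6.3. Adding the Frobenius law

Let $\mathrm{KDA_F}$ be KDA with the axiom
$$(\mathrm{id}_1\oplus\mathsf{or});(\mathsf{and}\oplus\mathrm{id}_1)=\mathsf{and};\mathsf{or}.$$

**Lemma 6.5.** *The models of $\mathrm{KDA_F}$ are the Boolean algebras with one automorphism for each letter.*

*Proof.* The axiom says that $x_1\wedge x_2\le y_1\vee y_2$ iff some $z$ satisfies $x_2\le z\vee y_2$ and $x_1\wedge z\le y_1$. From right to left, it gives $x\wedge(z\vee y)\le(x\wedge z)\vee y$, which is distributivity. From left to right, taking $(x_1,x_2,y_1,y_2)=(x,1,0,x)$, it gives a complement of $x$. Conversely, it holds in Boolean algebras, with $z=x_2\wedge\neg y_2$.

Apply (M2) to $x\wedge\neg x\prec_a0$. We get disjoint $y,y'$ with $x\prec_ay$ and $\neg x\prec_ay'$. Whenever $x\prec_az$, (M1) and (M3) give $z\vee y'=1$, so $y\le z$. Thus $x\prec_az$ iff $\varphi(x)\le z$, for an order-preserving $\varphi$ that commutes with complement.

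Dually, $x\prec_az$ iff $x\le\psi(z)$, for another such map $\psi$. Applying $x\le\psi\varphi(x)$ to both $x$ and $\neg x$ gives $\psi\varphi=\mathrm{id}$. Likewise $\varphi\psi=\mathrm{id}$. ∎

We use two results on continuous shift-equivariant sections. For a block map between subshifts of finite type over $\mathbb Z$, the existence of a section is decidable [ST15]. Over the free group of rank two it is undecidable, even for the projection of a subshift of finite type to a full shift [CT26].

**Corollary 6.6.** *$\mathrm{KDA_F}$ is decidable iff $|\Sigma|\le1$.*

*Proof.* A basic system $\Phi$ presents a Boolean algebra with an action of $F$. Its Stone space is a subshift of finite type $X_\Phi$ over $F$. Every solution of $\Phi$ extends to a larger system $\Psi$ iff the generic solution does. By Stone duality, this happens iff the projection $X_\Psi\to X_\Phi$ has a section.

Let $\Phi$ be an unfolding of $c(\mathbf x;\mathbf y)$, and let $\Psi$ add an unfolding of $d(\mathbf x;\mathbf y)$. Theorem 3.2 and [ST15] then decide $c\le d$ for one letter. With no letters the spaces are finite.

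Conversely, consider an instance of the problem in [CT26]. Let $\Phi$ say that variables $\mathbf x$, indexed by the alphabet of the full shift, partition $1$. Let $\Psi$ add a refining partition, indexed by the alphabet of the subshift, and equate to $0$ the meet of translates describing each forbidden pattern. Translates in both directions are expressible, since $z=\varphi_a(u)$ iff $u\prec_az$ and $\neg u\prec_a\neg z$.

A section exists iff $[\Phi]_{\mathbf x}^{\mathbf x}\le[\Psi]_{\mathbf x}^{\mathbf x}$. The reverse inequality always holds, so equality is undecidable as well. ∎

## 7. Discussion

We have shown that KDA, like Pratt's action logic, is a finite but undecidable extension of the theory of regular languages. The cause is the interaction of letters with the white generators, since each of the two fragments is decidable on its own.

Our results concern derivability. In the single interpretation by languages, inclusion of diagrams is expressible in monadic second-order logic on the tree $\Sigma^*$, and so is decidable [Rab69]. Piedeleu and Zanasi already observe that KDA is incomplete for that interpretation, and suggest reading it over arbitrary lattices. Theorem 3.2 makes that reading exact. We do not axiomatise the language interpretation here. For the Boolean theory without letters, completeness is due to Gu, Piedeleu and Zanasi [GPZ22].

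Lemma 4.1 is an ordered form of the homomorphism criterion of Chandra and Merlin [CM77], whose diagrammatic version is due to Bonchi, Seeber and Sobociński [BSS18]. Their setting has a Frobenius law for copying and merging, which fails in KDA. Axiom (B12) supplies what we need in its place. The saturation in Section 4.3 is the chase of database theory. Conditions such as (M1) and (M2) are familiar from strong proximity lattices [JS96].

The polynomial $p_B$ comes from the classical coordinatisation of projective geometries. Hutchinson [Hut73] and Lipshitz [Lip74] used coordinatisation to prove that the word problem for modular lattices is undecidable. Here modularity is not available in derivations, and linear algebra provides only the countermodel. The computational power of one letter comes from the theorem of Jeż and Okhotin [JO10]. Inseparability also underlies Kuznetsov's proof for action logic [Kuz21].

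The alternating approximations of Lemma 6.4 are modelled on the limit tables of the theory of bounded homomorphisms [McK72, FJN95]. The new step is to keep only the finite relations $R_k$, shorten their sequence, and rebuild a different solution from them. As a special case, Theorem 6.2 decides whether a polynomial on a free lattice has a fixed point, a property studied in [FJN95]. The theorem contrasts with the recently announced undecidability of unification in modal algebras [Paw26].

Two questions remain. The map of Lemma 6.4 need not be injective, so it does not decide systems with both equations and negated equations over a finitely generated free lattice. We also have not determined the complexity of $\mathrm{KDA_F}$ with one letter.
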